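\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PL}{\mathrm{PL}_+(I)}
\newcommand{\WP}{\mathrm{WP}}
\newcommand{\Look}{\mathrm{Look}}
\newcommand{\TC}{\mathsf{TC}}
\newcommand{\NC}{\mathsf{NC}}
\newcommand{\LL}{\mathsf{L}}
\newcommand{\LDCFL}{\mathsf{LOGDCFL}}
\newcommand{\ALOG}{\mathsf{ALOGTIME}}

\title{Tree Evaluation in Thompson's Group $F$:\\[1ex]
A Dichotomy for Piecewise Linear Word Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

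\begin{document}
\maketitle

\begin{abstract}
We prove a dichotomy for finitely generated groups of orientation-preserving
piecewise linear homeomorphisms of the interval. The word problem is in
$\TC^0$ if the group is solvable, and it is hard for tree evaluation
otherwise. The second case includes Thompson's group $F$, whose word problem
was known to lie between $\ALOG$ and $\LDCFL$. We deduce that this problem
needs De Morgan formulas of size $n^{3-o(1)}$ and that it is not in
logarithmic space unless tree evaluation is. We also deduce that its circuit
depth is $(\log n)^{2-o(1)}$, assuming a weak form of the
Karchmer--Raz--Wigderson conjecture. The proof compiles expressions over large
alphabets into words on two generators. The obstacle is that homeomorphisms
preserve order, whereas the operations to be simulated are arbitrary. We get
around it by writing each result at a smaller scale than its argument, undoing
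the computation of the argument, and rescaling.
\end{abstract}

\noindent\textbf{Keywords:} word problem, Thompson's group $F$, tree
evaluation, circuit depth, wreath products

\section{Introduction}

Barrington showed that the \emph{word problem} of a finite non-solvable group
is complete for $\NC^1$~\cite{barrington}. Bartholdi, Figelius, Lohrey and
Wei\ss{} extended the hardness half of this theorem to many infinite
groups~\cite{bflw}. One of them is \emph{Thompson's group $F$}, a finitely
presented subgroup of the group $\PL$ of orientation-preserving piecewise
linear homeomorphisms of the unit interval.

Their work places the word problem of $F$ between $\ALOG$, the uniform version
of $\NC^1$, and $\LDCFL$. They list its precise complexity as an open
problem~\cite[Section~11]{bflw}. In terms of circuit depth, these bounds leave
the whole range from $\log n$ to $\log^2 n$ open. The main contribution of
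this paper is to raise the lower bound from Boolean formula evaluation to
\emph{tree evaluation}, where each node carries logarithmically many bits.
Within $\PL$, only solvable groups escape this bound.

\begin{theorem}\label{thm:main}
Let $G$ be a finitely generated subgroup of $\PL$. If $G$ is solvable, then
its word problem is in uniform $\TC^0$. Otherwise, tree evaluation reduces to
its word problem by a projection of polynomial length that is computable in
logarithmic space.
\end{theorem}

Tree evaluation was introduced as a candidate for separating $\LL$ from
$\mathsf{P}$~\cite{cmwbs}. Cook and Mertz showed that it can be solved in
space $O(\log n\log\log n)$~\cite{cookmertz}, but it is not known to be in
$\LL$. By Theorem~\ref{thm:main}, a logarithmic-space algorithm for the word
problem of $F$ would put it there. The construction behind the theorem also
gives the following, where $D_G(n)$ is the circuit depth of the word problem
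of $G$ on words of length $n$.

\begin{theorem}\label{thm:lower}
Let $G$ be a finitely generated non-solvable subgroup of $\PL$, such as $F$.
\begin{enumerate}
\item[(i)] The word problem of $G$ needs De Morgan formulas of size
$n^{3-o(1)}$ and branching programs of size $\Omega(n^2/\log^2 n)$.
\item[(ii)] If $D_G(n)=O(\log^{2-\varepsilon}n)$ for some
$0<\varepsilon\le1$, then every Boolean function with a circuit of $s$ gates
has a circuit of depth $O(s^{1-\varepsilon/2})$.
\item[(iii)] Under a weak form of the Karchmer--Raz--Wigderson conjecture
(Hypothesis~\ref{hyp:krw}), we have $D_G(n)=\Omega(\log^2 n/\log\log n)$.
\end{enumerate}
\end{theorem}

For comparison with~(ii), the classical simulation of size by depth gives
$O(s/\log s)$~\cite{patersonvaliant}. Since $D_F(n)=O(\log^2n)$, each of~(ii)
and~(iii) shows, under its own assumption, that the exponent $2$ is optimal
for $F$.

This answers the question of~\cite{bflw} only in part. We do not exhibit a
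standard class for which the word problem of $F$ is complete, and our
superlogarithmic depth bounds are conditional. An unconditional one would show
that $\LDCFL\not\subseteq\NC^1$.

Both theorems follow from one way of compiling table lookups into group
elements. An integer $a$ is represented by an element that shifts a row of
intervals by $a$ steps. Composing with a fixed homeomorphism cannot turn this
into a shift by $f(a)$ for an arbitrary function $f$, because the intervals
cannot be reordered. Instead, we place a miniature copy of the row inside each
interval, and shift the $j$th copy by $f(j)$. Conjugating by the representative
of $a$ brings the relevant copy to a fixed location, where we magnify it. The
result is a shift only on the row itself, and may act arbitrarily elsewhere. We
therefore use a notion of representation that ignores the outside of the row.

\paragraph{Plan of the paper}
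Section~\ref{sec:background} fixes our conventions on programs over groups and
recalls the structure theory of $\PL$. Section~\ref{sec:computing} isolates the
property of a group that we use and builds the lookup operation.
Theorems~\ref{thm:main} and~\ref{thm:lower} are proved in
Section~\ref{sec:main}. Section~\ref{sec:conclusion} discusses other groups
and the questions that remain.

\paragraph{Related work}
The closest work is~\cite{bflw}. It obtains $\ALOG$-hardness from balanced
nested commutators, using an embedding of $F\wr\Z$ into $F$, and each node of a
formula carries one bit. We use the same kind of self-similarity, but we store
data in the $\Z$ factor. The upper bound for $F$ comes from the work of Lehnert
and Schweitzer~\cite{lehnert}; see also~\cite{bflw,birget}. The group-theoretic
side of our dichotomy is due to Bleak~\cite{bleak} and to Bleak, Brough and
Hermiller~\cite{bbh}. The solvable case of Theorem~\ref{thm:main} only combines
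\cite{bleak} with a known algorithm for wreath products~\cite{mvw}.

Erasing an argument by running its computation backwards is Bennett's
idea~\cite{bennett}. It also drives the register programs of Ben-Or and
Cleve~\cite{benorcleve} and of Cook and Mertz~\cite{cookmertz}. The
decomposition into blocks used for Theorem~\ref{thm:lower}(ii) comes from
Williams~\cite{williams}, in the form given for circuits by
Shalunov~\cite{shalunov}. The hard functions used for~(i) and~(iii) are those
of Andreev~\cite{andreev} and of Karchmer, Raz and Wigderson~\cite{krw}.

\section{Background}\label{sec:background}

\subsection{Word problems and programs}

We write $[K]=\{0,\dots,K-1\}$ and take logarithms in base $2$. Groups act on
the right, with $x^g=g^{-1}xg$ and $[x,g]=x^{-1}x^g$.

A finitely generated group $G$ comes with a finite generating set $\Sigma$
that is closed under inverses and contains the letter $1$. Its \emph{word
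problem} asks whether a word over $\Sigma$ evaluates to $1$. We encode letters
by bit strings of a fixed length, reading unused strings as the letter $1$.
The word problem on words of length $n$ is then a Boolean function
$\WP_{G,n}$. We write $D(f)$ for the least depth of a De Morgan circuit for
$f$, with binary gates and negations at the inputs. Thus
$D_G(n)=D(\WP_{G,n})$.

\begin{definition}[following~\cite{barrington}]
A \emph{$G$-program} is a sequence of instructions $(i,\alpha,\beta)$ with
$\alpha,\beta\in\Sigma$. On a Boolean input $x$, such an instruction yields
$\alpha$ if $x_i=0$ and $\beta$ if $x_i=1$. We write $|P|$ for the number of
instructions of $P$, and $P(x)\in G$ for the product of the letters yielded.
The program \emph{decides} a Boolean function $f$ if $P(x)=1$ exactly when
$f(x)=0$.
\end{definition}

Words are programs in which $\alpha=\beta$ throughout. Programs can be
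concatenated, and $P^{-1}$ is obtained by reversing $P$ and inverting its
letters. We may use any fixed finite subset of $G$ as letters, at the cost of
a constant factor in length, by spelling its elements as words of a common
length over $\Sigma$.

\begin{lemma}\label{lem:projection}
If a $G$-program of length at most $n$ decides $f$, then the depth, the
De Morgan formula size and the branching program size of $f$ are at most those
of $\WP_{G,n}$.
\end{lemma}
\begin{proof}
Pad the program to length $n$ with the letter $1$. Each bit encoding the word
it yields is a constant, a variable or a negated variable. So $\neg f$ is a
\emph{projection} of $\WP_{G,n}$. Neither projections nor negation increase
any of the three measures.
\end{proof}

\begin{definition}
An instance of \emph{tree evaluation} with parameters $h,\ell\ge1$ is a
complete binary tree with $2^h$ leaves. With $k=2^\ell$, each leaf is labelled
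by an element of $[k]$, and each internal node by the table of a function
$[k]^2\to[k]$. All values are written on $\ell$ bits. The value of an internal
node is its function applied to the values of its children. The question is
whether the root has value $0$.
\end{definition}

Such an instance has $N\ge2^{h-1}k^2$ bits. The case $\ell=1$ is the evaluation
of balanced Boolean formulas.

For Boolean functions $f$ and $g$ on $p$ and $m$ variables, their \emph{block
composition} is the function $(f\diamond g)(y_1,\dots,y_p)=f(g(y_1),\dots,g(y_p))$
on $pm$ variables. Karchmer, Raz and Wigderson conjectured that depth is
roughly additive under this operation~\cite{krw}. A strong form of their
conjecture has recently been refuted~\cite{krwcounter}. We use the following
weak form, and only for Theorem~\ref{thm:lower}(iii).

\begin{hypothesis}\label{hyp:krw}
There is $\varepsilon>0$ such that, for every sufficiently large $m$ and every
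non-constant $f$ on at most $2^{\varepsilon m}$ variables, some $g$ on $m$
variables satisfies $D(f\diamond g)\ge D(f)+\varepsilon m$.
\end{hypothesis}

It follows from the weak KRW conjecture of~\cite{meir}, which asks for some $g$
with $D(f\diamond g)\ge D(f)+m-O(\log(pm))$.

\subsection{Groups of piecewise linear homeomorphisms}

Elements of $\PL$ are increasing piecewise linear homeomorphisms of $I=[0,1]$
with finitely many breakpoints. Thompson's group $F$ consists of those whose
breakpoints are dyadic and whose slopes are powers of $2$~\cite{cfp}. We
describe them by their action on prefixes of binary expansions. The rule
$u\mapsto v$ means that the point $0.uw$ is sent to $0.vw$ for every infinite
binary word $w$.

Let $W_0$ be the trivial group, and let $W_{d+1}=W_d\wr\Z$ be the restricted
wreath product. \emph{Brin's group} $B$~\cite{brin} has the following
presentation~\cite[Section~2.4]{bbh}:
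\[
B=\bigl\langle\, s,\ w_i\ (i\in\Z)\ \bigm|\
w_i^{s}=w_{i+1},\quad
[w_i^{w_k^m},w_j]=1\ \ (i<k,\ j<k,\ m\neq0)\,\bigr\rangle .
\]
We rely on two structure theorems.

\begin{theorem}[{\cite{bleak}, see also~\cite[Section~1]{bbh}}]\label{thm:bleak}
Every solvable subgroup of $\PL$ embeds in $W_d$ for some $d$.
\end{theorem}

\begin{theorem}[{\cite[Corollary~1.1]{bbh}}]\label{thm:bbh}
Every finitely generated non-solvable subgroup of $\PL$ has a subgroup
isomorphic to $B$.
\end{theorem}

Neither is needed for the results about $F$ itself.

\section{Computing with integers in piecewise linear groups}\label{sec:computing}

\subsection{Nested pairs}

All our programs use two elements. The first, $t$, shifts a row of intervals.
The second, $z$, shrinks the whole row into one of these intervals. The next
definition records the algebraic consequences that we need.

\begin{definition}
Given elements $t$ and $z$ of a group, put
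\[
U=\langle t,\ t^z,\ t^{z^2},\dots\rangle
\qquad\text{and}\qquad
V=U^z=\langle t^z,\ t^{z^2},\dots\rangle\le U .
\]
We call $(t,z)$ a \emph{nested pair} if
\begin{enumerate}
\item[(N1)] $V$ commutes elementwise with $V^{t^m}$ for every integer $m\ne0$,
and
\item[(N2)] $[t^z,t]\neq1$.
\end{enumerate}
\end{definition}

\begin{example}\label{ex:F}
Let $t\in F$ be the identity outside $A=(\frac14,\frac12)$. Define $t$ on $A$,
and $z\in F$ on all of $I$, by
\[
\begin{array}{ll}
t: & 0100\mapsto010,\quad 0101\mapsto0110,\quad 011\mapsto0111,\\[2pt]
z: & 000\mapsto00,\quad 001\mapsto0100,\quad 01\mapsto0101,\quad
     10\mapsto011,\quad 11\mapsto1 .
\end{array}
\]
The support of $t$ is $A$, and $z$ maps $A$ onto
$J=(\frac5{16},\frac38)\subset A$. Hence all elements of $V$ are supported in
$J$. Since $t$ sends the left endpoint of $J$ to its right endpoint, the
intervals $Jt^m$ are pairwise disjoint. This gives~(N1). The support of $t^z$
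is $J$, which $t$ does not preserve. This gives~(N2).
\end{example}

\begin{lemma}\label{lem:pair}
Every finitely generated non-solvable subgroup of $\PL$ contains a nested pair.
\end{lemma}
\begin{proof}
By Theorem~\ref{thm:bbh}, it is enough to show that $(w_0,s^{-1})$ is a nested
pair in $B$. Here $V=\langle w_i: i<0\rangle$, so (N1) is given by the
commutation relations with $k=0$.

For (N2), let $(t,z)$ be the pair of Example~\ref{ex:F}. The assignment
$s\mapsto z^{-1}$, $w_i\mapsto t^{z^{-i}}$ respects the relations
$w_i^s=w_{i+1}$. It respects the commutation relations with $k=0$ by (N1), and
the others are their conjugates by powers of $s$. So it defines a homomorphism
$B\to F$, and this homomorphism sends $[w_{-1},w_0]$ to $[t^z,t]\ne1$.
\end{proof}

\subsection{Representable functions}

For the rest of this section, fix a nested pair $(t,z)$. Lengths of programs
are counted over the letters $1$, $t^{\pm1}$ and $z^{\pm1}$.

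\begin{definition}
An element $g$ \emph{represents} the integer $a$ if $u^g=u^{t^a}$ for every
$u\in U$. A program $P$ represents a function $a\colon\{0,1\}^N\to\Z$ if $P(x)$
represents $a(x)$ for every $x$.
\end{definition}

In Example~\ref{ex:F}, any element that agrees with $t^a$ on $A$ represents
$a$, whatever it does outside $A$.

Call a program \emph{plain} if its only letters are $1$ and $t$. A plain program
evaluates to a power of $t$ and represents the exponent.

\begin{example}\label{ex:plain}
A constant $c\ge0$ is represented by a plain program of length $c$. A variable
$x_i$ is represented by the instruction $(i,1,t)$. A number written in binary
on $\ell$ input bits is represented by a plain program of length $2^\ell-1$, in
which the instruction for the bit of weight $2^e$ is repeated $2^e$ times.
\end{example}

\begin{lemma}\label{lem:sum}
If $P$ represents $a$ and $Q$ represents $b$, then $PQ$ represents $a+b$.
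\end{lemma}
\begin{proof}
Fix an input, and let $g$ and $g'$ be the values of $P$ and $Q$. For $u\in U$
we have $u^{t^a}\in U$, so $u^{gg'}=(u^{t^a})^{g'}=u^{t^{a+b}}$.
\end{proof}

\subsection{Table lookup}

\begin{definition}
Given a program $P$ and plain programs $Q_0,\dots,Q_{K-1}$, set
\begin{align*}
T&=(z^{-1}Q_0z)\;t^{-1}\;(z^{-1}Q_1z)\;t^{-1}\cdots t^{-1}\;(z^{-1}Q_{K-1}z)\;t^{K-1},\\
\Look(P;Q_0,\dots,Q_{K-1})&=z\,P\,T\,P^{-1}z^{-1}.
\end{align*}
\end{definition}

The program $P$ occurs only twice, however large the table is.

\begin{lemma}\label{lem:lookup}
Suppose that $P$ represents a function $a$ with values in $[K]$, and that each
$Q_j$ is a plain program with $Q_j(x)=t^{c_j(x)}$. Then
$\Look(P;Q_0,\dots,Q_{K-1})$ represents $x\mapsto c_{a(x)}(x)$. Its length is
\[
2|P|+4K+\sum_{j\in[K]}|Q_j| .
\]
\end{lemma}
\begin{proof}
The length is read off the definition. Fix an input and drop it from the
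notation. Write $g$ for the value of $P$ and $q_j=t^{c_j}\in U$ for the value
of $Q_j$. Then $T$ evaluates to
\[
\tau=(q_0^{z})\,(q_1^{z})^{t}\cdots(q_{K-1}^{z})^{t^{K-1}},
\]
whose $j$th factor lies in $V^{t^j}$. By (N1), the factors with $j\ne a$
centralize $V^{t^a}$. The remaining factor belongs to $V^{t^a}$. So $\tau$ acts
on $V^{t^a}$ by conjugation as $(q_a^z)^{t^a}$ does.

Now let $u\in U$. Both $u^z$ and $(u^{q_a})^z$ lie in $V\le U$, and we obtain
\begin{align*}
u^{zg\tau}
&=\bigl((u^z)^{t^a}\bigr)^{\tau}
 &&\text{(because $g$ represents $a$)}\\
&=\bigl((u^z)^{t^a}\bigr)^{(q_a^z)^{t^a}}
 &&\text{(because $(u^z)^{t^a}\in V^{t^a}$)}\\
&=\bigl((u^{q_a})^z\bigr)^{t^a}
 &&\text{(conjugation by $zt^a$ is an automorphism)}\\
&=\bigl((u^{q_a})^z\bigr)^{g}
 &&\text{(because $g$ represents $a$).}
\end{align*}
Conjugating both sides by $g^{-1}z^{-1}$ gives
$u^{zg\tau g^{-1}z^{-1}}=u^{q_a}=u^{t^{c_a}}$.
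\end{proof}

Two layers of lookups give operations with several arguments. The first layer
computes the contribution of each argument to an address, and the second reads
a table at that address.

\begin{corollary}\label{cor:gate}
Let $r\ge1$, and let $P_1,\dots,P_r$ represent functions $a_1,\dots,a_r$ with
values in $[K]$. Let $\varphi_1,\dots,\varphi_r\colon[K]\to[K]$ be such that
$\sigma(x)=\sum_i\varphi_i(a_i(x))$ lies in $[K]$ for every $x$. For $j\in[K]$,
let $Q_j$ be a plain program of length less than $K$, with
$Q_j(x)=t^{c_j(x)}$. Then $x\mapsto c_{\sigma(x)}(x)$ is represented by a
program of length at most
\[
4\sum_{i=1}^r|P_i|+12rK^2 .
\]
\end{corollary}
\begin{proof}
The program $R_i=\Look(P_i;t^{\varphi_i(0)},\dots,t^{\varphi_i(K-1)})$
represents $\varphi_i\circ a_i$. Its length is at most
$2|P_i|+4K+K(K-1)\le2|P_i|+4K^2$. By Lemma~\ref{lem:sum}, $R_1\cdots R_r$
represents $\sigma$. We take $\Look(R_1\cdots R_r;Q_0,\dots,Q_{K-1})$, whose
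length is at most $4\sum_i|P_i|+8rK^2+4K^2$.
\end{proof}

A representative of $0$ need not be the identity. A commutator removes the
difference.

\begin{corollary}\label{cor:test}
If $P$ represents a function $a$ with values in $[K]$, and
$\chi\colon[K]\to\{0,1\}$ is any map, then $\chi\circ a$ is decided by a program
of length $O(|P|+K)$.
\end{corollary}
\begin{proof}
The program $R=\Look(P;t^{\chi(0)},\dots,t^{\chi(K-1)})$ represents
$b=\chi\circ a$. Since $t^z\in U$, we have $[t^z,R(x)]=[t^z,t^{b(x)}]$. By (N2),
this element is trivial exactly when $b(x)=0$. So the program $[t^z,R]$ decides
$b$.
\end{proof}

\section{The dichotomy and its consequences}\label{sec:main}

We prove the two cases of Theorem~\ref{thm:main} in
Subsections~\ref{subsec:tree} and~\ref{subsec:solvable}, and
Theorem~\ref{thm:lower} in Subsections~\ref{subsec:size}
and~\ref{subsec:depth}. Except in Subsection~\ref{subsec:solvable}, $G$ is any
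finitely generated group containing a nested pair. By Lemma~\ref{lem:pair},
this covers the non-solvable groups of both theorems.

\subsection{From trees to words}\label{subsec:tree}

\begin{proposition}\label{prop:tree}
For all $h,\ell\ge1$, there is a $G$-program of length $O(8^hk^4)=O(N^3)$ that
evaluates to $1$ exactly on the positive instances of tree evaluation with
these parameters. The word that it yields on an instance can be computed in
space $O(\log N)$.
\end{proposition}
\begin{proof}
We represent the value of each node, by induction on its height $i$, by a
program of length at most $L_i$. For a leaf, Example~\ref{ex:plain} gives
$L_0=k-1$.

For an internal node, apply Corollary~\ref{cor:gate} to the programs of its two
children, with $K=k^2$. For $a\in[k]$, put $\varphi_1(a)=ka$ and
$\varphi_2(a)=a$, and extend both maps by $0$. For $a,b\in[k]$, let $Q_{ka+b}$
be the plain program of length $k-1$ that reads the entry $(a,b)$ of the node's
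table from the input. The result represents the value of the node, and we may
take $L_{i+1}=8L_i+24k^4$. Then $L_{i+1}+4k^4\le8(L_i+4k^4)$, so
$L_h\le5\cdot8^hk^4$.

We finish by applying Corollary~\ref{cor:test} at the root, with $\chi(a)=0$
exactly when $a=0$. The bound in terms of $N$ follows from
$8^hk^4\le(2^hk^2)^3\le8N^3$.

It remains to print the word. The program of a node, and likewise its inverse,
is a concatenation of a bounded number of segments. Each segment is the program
of a child, the inverse of such a program, or an explicit word. An explicit
word can be printed from the node's table using counters of $O(\log k)$ bits,
and no recursive call occurs while it is being printed. A recursive traversal
thus stores $O(1)$ bits per level, namely the current segment and whether it is
inverted. These bits determine the current node. The total space is
$O(h+\log k)=O(\log N)$.
\end{proof}

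\subsection{From solvable groups to threshold circuits}\label{subsec:solvable}

\begin{proposition}\label{prop:solvable}
The word problem of a finitely generated solvable subgroup of $\PL$ is in
uniform $\TC^0$.
\end{proposition}
\begin{proof}
By Theorem~\ref{thm:bleak}, substituting fixed words of equal length for the
generators reduces the problem to the word problem of some $W_d$. The latter is
in uniform $\TC^0$~\cite{mvw}. We recall the argument, an induction on $d$.

Generate $W_{d+1}$ by generators $\Sigma_d$ of $W_d$ and a generator $c$ of
$\Z$. Given a word of length $n$, compute the exponent sum of $c$ in each
prefix. For each integer $p$ with $|p|\le n$, keep the letters of $\Sigma_d$
that follow a prefix with sum $p$, and replace all other letters by $1$. The
input is trivial exactly when its total exponent sum is $0$ and these $2n+1$
words are trivial in $W_d$. Each step of the induction adds a constant number
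of layers of counting and comparison.
\end{proof}

Together with Lemma~\ref{lem:pair}, Propositions~\ref{prop:tree}
and~\ref{prop:solvable} prove Theorem~\ref{thm:main}.

\subsection{Unconditional lower bounds on size}\label{subsec:size}

Let $k=2^\ell$ and $r=\lfloor k/\ell\rfloor$. \emph{Andreev's function} $A_k$
takes bits $y_0,\dots,y_{k-1}$ and $\ell$ further blocks of $r$ bits each. It
returns $y_a$, where the $i$th binary digit of $a$ is the parity of the $i$th
block. H\aa stad proved that $A_k$ needs De Morgan formulas of size
$k^{3-o(1)}$~\cite{hastad}.

It also needs branching programs of size $\Omega(k^2/\log^2k)$. Indeed,
Ne\v{c}iporuk's theorem~\cite{neciporuk} bounds this size below by
$\Omega(\sum_j\log N_j/\log\log N_j)$, where the $N_j$ are the numbers of
subfunctions induced on disjoint sets of variables. Take $r$ disjoint sets,
each with one variable from every block. By varying $y$, we obtain all $2^k$
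functions on each of them.

To transfer these bounds without loss, we need a program of linear length.

\begin{lemma}\label{lem:andreev}
$A_k$ is decided by a $G$-program of length $O(k)$.
\end{lemma}
\begin{proof}
Number the blocks by $i\in[\ell]$. The number of ones in block $i$ is
represented by a plain program of length $r$. A lookup in the table
$j\mapsto j\bmod2$, which has $r+1$ entries, gives the parity of the block in
length $O(r)$. A second lookup, in the table $(0,2^i)$, multiplies this parity
by $2^i$ in length $O(r+2^i)$.

By Lemma~\ref{lem:sum}, the concatenation of these $\ell$ programs represents
the address $a$. Its length is $O(\ell r+2^\ell)=O(k)$. A lookup whose $j$th
entry is the single instruction for $y_j$ then represents $y_a$ in length
$O(k)$. We conclude with Corollary~\ref{cor:test}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(i)]
For large $n$, choose a power of two $k=\Theta(n)$ for which the program of
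Lemma~\ref{lem:andreev} has length at most $n$, and apply
Lemma~\ref{lem:projection}.
\end{proof}

\subsection{Conditional lower bounds on depth}\label{subsec:depth}

The next two lemmas are unconditional simulations. The assumptions of
Theorem~\ref{thm:lower} enter only afterwards.

\begin{lemma}\label{lem:circuits}
A Boolean function computed by a circuit with $s$ gates of fan-in one or two is
decided by a $G$-program of length $2^{O(\sqrt s)}$.
\end{lemma}
\begin{proof}
Put $b=\lceil\sqrt s\,\rceil$ and $K=2^{2b}$. List the gates in topological
order, and cut the list into at most $b$ consecutive blocks of at most $b$
gates. Let $a_i\in[2^b]$ be the number whose binary digits are the values of
the gates in block $i$. We represent $a_1,a_2,\dots$ in turn, by programs of
lengths $L_1,L_2,\dots$.

At most $2b$ wires enter block $i$ from variables or from earlier blocks. Give
them distinct numbers $e\in[2b]$. Let $\sigma_i\in[K]$ be the sum of $2^e$ over
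those wires that carry a $1$. Then $a_i$ is a fixed function of $\sigma_i$.

Group the wires by their origin. This writes $\sigma_i$ as a sum of at most
$3b$ terms, each a fixed function of one $a_j$ with $j<i$, or of one of at most
$2b$ variables. Each $a_j$ occurs in at most one term.
Corollary~\ref{cor:gate} therefore gives
\[
L_i\le4\Bigl(\sum_{j<i}L_j+2b\Bigr)+36bK^2\le4\sum_{j<i}L_j+44bK^2 .
\]
By induction, $L_i\le5^{i-1}\cdot44bK^2=2^{O(b)}$. The output of the circuit is
a binary digit of some $a_i$, so Corollary~\ref{cor:test} applies.
\end{proof}

\begin{lemma}\label{lem:composition}
If $g_1,\dots,g_d$ are Boolean functions on $m\ge1$ variables, then
$g_1\diamond\cdots\diamond g_d$ is decided by a $G$-program of length
$O(4^m(4m)^d)$.
\end{lemma}
\begin{proof}
The function is computed by an $m$-ary tree of height $d$, whose leaves are
variables and whose internal nodes apply the $g_j$. A leaf is represented in
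length $L_0=1$. At an internal node, apply Corollary~\ref{cor:gate} with $r=m$
and $K=2^m$. Take $\varphi_i(1)=2^{i-1}$ and $\varphi_i(a)=0$ for $a\neq1$, and
use the truth table of the node as the table.

This allows $L_{j+1}=4mL_j+12m4^m$, so that
$L_{j+1}+4^{m+1}\le4m(L_j+4^{m+1})$. Hence $L_d\le5\cdot4^m(4m)^d$, and we
conclude with Corollary~\ref{cor:test}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(ii) and (iii)]
By Lemmas~\ref{lem:projection} and~\ref{lem:circuits}, a function with a
circuit of $s$ gates has depth at most $D_G(n)$ for some $n=2^{O(\sqrt s)}$.
Under the assumption of~(ii), this is $O(s^{1-\varepsilon/2})$.

For~(iii), take $\varepsilon$ as in Hypothesis~\ref{hyp:krw}. Let $m$ be large,
and put $d=\lfloor\varepsilon m/\log m\rfloor$, so that
$m^d\le2^{\varepsilon m}$. Start from the identity function on one variable and
apply the hypothesis $d$ times. Each function obtained has at most $m^d$
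variables, and it is non-constant because its depth is positive. We get
$g_1,\dots,g_d$ with
\[
D(g_1\diamond\cdots\diamond g_d)\ge\varepsilon md=\Omega(m^2/\log m).
\]
For $m\ge4$ we have $(4m)^d\le m^{2d}\le2^{2\varepsilon m}$. By
Lemma~\ref{lem:composition}, this function is decided by a program of length at
most $2^{cm}$, for a constant $c$. Given a large $n$, take
$m=\lfloor(\log n)/c\rfloor$. Lemma~\ref{lem:projection} then gives
$D_G(n)=\Omega(\log^2n/\log\log n)$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have shown that the word problem of a finitely generated subgroup of $\PL$
is in $\TC^0$ or is hard for tree evaluation, according to whether the group is
solvable. For $F$ and its finitely generated non-solvable subgroups,
Hypothesis~\ref{hyp:krw} then determines the circuit depth up to a factor
$O(\log\log n)$. The essential point was that a table lookup uses its argument
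only twice.

\subsection{Discussion on variations: overgroups and linear groups}

The hardness proofs use only (N1) and (N2). They therefore apply to every
finitely generated group that contains $B$, including Thompson's two larger
groups. They also apply to $B$ itself, which is elementary
amenable~\cite{brin}.

In another direction, $\PL$ has no non-abelian free
subgroup~\cite{brinsquier}. Its non-solvable subgroups can nevertheless
simulate the word problems of free groups, and of all integer matrix groups.

\begin{corollary}
Let $G$ be a finitely generated group containing a nested pair, and let $H$ be
a finitely generated subgroup of $\mathrm{GL}_d(\Z)$. Then $\WP_{H,n}$ is a
projection of $\WP_{G,n'}$ for some $n'=n^{O(1)}$.
\end{corollary}
\begin{proof}
Pad the input so that $n$ is a power of two. The product of the input letters
has entries bounded by $2^{O(n)}$. By Chebyshev's bound on the product of
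primes, there is a constant $c$ such that this matrix is the identity exactly
when it is the identity modulo every prime $p\le cn$.

Number the matrices modulo $p$ by elements of $[k]$, with $k=n^{O(1)}$. A
lookup turns the code of an input letter into the number of its matrix. The
induction in Proposition~\ref{prop:tree}, with height $\log n$ and fixed
multiplication tables, then represents the product modulo $p$ in polynomial
length. One more lookup gives the bit telling whether this product differs from
the identity. We add these bits over all $p$ by Lemma~\ref{lem:sum}, and test
the sum for zero by Corollary~\ref{cor:test}.
\end{proof}

\subsection{Perspectives}

The main remaining question is whether the word problem of $F$ is complete for
$\LDCFL$. We do not even know whether it is hard for $\LL$ under projections.
Each lookup doubles the length of the program for its argument, so our
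construction handles only logarithmically many successive lookups in polynomial
length.

One may also ask for a converse to Theorem~\ref{thm:main}. A logarithmic-space
reduction from the word problem of $F$ to tree evaluation would give an
algorithm in space $O(\log n\log\log n)$, by~\cite{cookmertz}. It would also
show that all finitely generated non-solvable subgroups of $F$ have equivalent
word problems under such reductions. Brin's group $B$ is the natural first
case to consider.

\end{document}
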